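# Liouville currents of flat Finsler surfaces from Crofton's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pozzetti and Shi proved that every symmetric compatible Finsler metric on a $1/n$-translation surface has a Liouville current, that this current is an integral of multi-foliation currents, and that flat geodesics minimize Finsler length. We give a short proof of all three statements. We weight the straight lines that avoid the cone points according to their direction, with weights read off from the boundary of the dual unit ball. The Liouville current is the image of this measure under the endpoint map.

## 1. Introduction

### The theorem

Let $\Sigma$ be a closed surface of genus at least 2 with a *$1/n$-translation structure*. This is a flat metric with finitely many cone points, all of angle greater than $2\pi$, together with an atlas of isometric charts on their complement whose transition maps are $z\mapsto \zeta^kz+b$, where $\zeta=e^{2\pi i/n}$. "Geodesic" always refers to this flat metric. Put $\Gamma=\pi_1(\Sigma)$.

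A *compatible norm* is a convex, positively homogeneous function $F$ on $\mathbb R^2=\mathbb C$ that is positive away from $0$ and satisfies $F(\zeta v)=F(v)$. It is *symmetric* if $F(-v)=F(v)$. The $F$-length of a Lipschitz path $c$ is $\ell_F(c)=\int F(c')\,dt$, computed in charts away from the cone points. For $\gamma\in\Gamma$, let $\ell_F[\gamma]$ be the infimum of $\ell_F$ over the free homotopy class of $\gamma$.

Let $X$ be the universal cover of $\Sigma$. A *geodesic current* is a locally finite $\Gamma$-invariant Borel measure on the unordered pairs of distinct points of the circle $\partial X$. A current $L$ is a *Liouville current* for $F$ if $i(L,\gamma)=\ell_F[\gamma]$ for all $\gamma\ne1$, where $i$ is Bonahon's intersection number.

For $\theta\in S^1\subset\mathbb C$, the *multi-foliation* in direction $\theta$ consists of the oriented straight trajectories with directions $\zeta^k\theta$. Its transverse measure defines a measure $\mu_\theta$ on ordered pairs of points of $\partial X$, and hence a current $L_\theta$. Both are constructed in §4. Put
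$$F_\theta(v)=\sum_{k=0}^{n-1}|\det(\zeta^k\theta,v)|.$$

Finally, let $K=\{p:\langle p,v\rangle\le F(v)\text{ for all }v\}$ be the dual unit ball. Let $\nu_F$ be one quarter of the push-forward of arc length on $\partial K$ under the outer unit normal. It is a finite $\zeta$-invariant measure on $S^1$.

**Theorem.** *Let $F$ be a compatible norm, not necessarily symmetric.*

**(a)** *Geodesic segments minimize $\ell_F$ in their homotopy classes relative to endpoints. Closed geodesics minimize $\ell_F$ in their free homotopy classes.*

**(b)** *For all $\theta$ and all $\gamma\neq 1$, we have $i(L_\theta,\gamma)=\ell_{F_\theta}[\gamma]$.*

**(c)** *The measure $L_F=\frac1n\int_{S^1}L_\theta\,d\nu_F(\theta)$ is a geodesic current, and for all $\gamma\ne1$,*
$$i(L_F,\gamma)=\tfrac12\big(\ell_F[\gamma]+\ell_F[\gamma^{-1}]\big).$$
*In particular, if $F$ is symmetric, then $L_F$ is its unique Liouville current.*

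### Previous work

Liouville currents were constructed by Bonahon [Bo] for hyperbolic metrics, by Otal [Ot] in negative curvature, and by Hersonsky–Paulin [HP] for negatively curved cone metrics. Duchin–Leininger–Rafi [DLR] treated quadratic differentials by integrating directional foliations. Banković–Leininger [BL] treated all nonpositively curved Euclidean cone metrics, using the geodesics that avoid the cone points. Reid [Re] constructed $\mu_\theta$ for $n=3$.

The Theorem is due to Pozzetti and Shi [PS]. Part (a) is their Theorem 1.1, and (b) is the result of their §5.2. For symmetric $F$, part (c) is their main result, Theorem 1.2, in the precise form of their §6.3. Their proof takes $F$ symmetric, and this is necessary for a Liouville current to exist (Proposition 4 below).

More recently, Martínez-Granado and Thurston [MT] showed that every symmetric length pseudo-metric on $\Sigma$ has a dual current. They deduce this from a characterization of intersection functionals, proved by constructing a measure on boxes at infinity and establishing its countable additivity. Their much more general result contains the existence statement in (c), but does not assert (a) or the formula for $L_F$.

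### What is new

Our contribution is the proof. The main observation is that the construction of [BL, §3.2] still works when angular measure is replaced by *any* finite $\zeta$-invariant measure, even an atomic one. The reason is that trajectories hitting cone points are negligible in each direction separately. Cauchy's classical projection formula then tells us which measure to use.

| Step | In [PS] | Here |
|---|---|---|
| Minimality | Projections along "brushes" (§3) | Add $\varepsilon$ times the Euclidean norm |
| The measure | Small boxes and Carathéodory extension (§4) | Divide a flow-invariant measure by $dt$ |
| Intersection numbers | Covers by boxes, with cylinders treated separately (§5.2) | The area of a parallelogram |
| General norms | Polygonal approximation and compactness (§6) | Cauchy's formula |

Unlike [PS] and [MT], we never have to extend a set function from boxes at infinity. We use no result of either paper, and we do not assume the Euclidean case. The whole proof is in §§3–4. Section 5 contains two complements, one of which is a short proof of the crossing theorem of [PS], with a correction for odd $n$.

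## 2. Standard facts

We use the following background. For (F1) see [BH, Chapters II.1–II.6]. For (F2) see [BH, Chapter III.H] and [BL, §2.2]. For (F3) see [Bo] or [BL, §3.1].

**(F1)** The space $X$ is proper and CAT(0). Two points $x,y$ are joined by a unique geodesic $[x,y]$. A path is geodesic exactly when it is straight away from the cone points and makes angles at least $\pi$ on both sides at each cone point. Each point has a unique nearest point on a complete geodesic $A$, and $d(\cdot,A)$ is convex along geodesics. Every $\gamma\ne1$ translates some complete geodesic, called an *axis*. The closed geodesics in the class of $\gamma$ are the projections of the segments $[x,\gamma x]$ with $x$ on an axis.

**(F2)** The space $X\cup\partial X$ is a closed disc. Two geodesic rays have the same endpoint exactly when they stay at bounded distance. A complete geodesic has two distinct endpoints, which depend continuously on it. The geodesics whose endpoint pairs lie in a given compact set of pairs of distinct points all meet a fixed ball.

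**(F3)** Two pairs in $\partial X$ are *linked* if their four points are distinct and alternate around the circle. If $D$ is a Borel fundamental domain for the action of $\langle\gamma\rangle$ on the pairs linked with the endpoints of an axis of $\gamma$, then $i(L,\gamma)=L(D)$.

The uniqueness in (c) is, as in [PS], Otal's theorem [Ot, Théorème 2]: a current is determined by its intersection numbers with closed curves.

## 3. Three lemmas

**Lemma 1.** *Let $F\ge0$ be convex, positively homogeneous and $\zeta$-invariant. Then $[x,y]$ minimizes $\ell_F$ among paths in $X$ from $x$ to $y$. If $x$ lies on an axis of $\gamma$, then $\ell_F[\gamma]=\ell_F([x,\gamma x])$.*

*Proof.* Fix $\varepsilon>0$ and put $G=F+\varepsilon|\cdot|$. In the plane, a straight segment minimizes $\ell_F$ by Jensen's inequality, and it is the only minimizer of Euclidean length. So it is the only minimizer of $\ell_G$, up to parametrization.

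There is a $G$-shortest path from $x$ to $y$ in $X$, by the usual compactness argument. A minimizing sequence has bounded Euclidean length. Parametrized at constant speed, it has a uniformly convergent subsequence. Moreover, $\ell_G$ is lower semicontinuous, because $\ell_G(c)$ is the supremum of the sums $\sum_j G(c(b_j)-c(a_j))$ over finite families of non-overlapping intervals $[a_j,b_j]$, each mapped by $c$ into an open flat disc.

A $G$-shortest path has no loops, so it visits finitely many cone points, once each. By the first paragraph, any subarc lying in a convex flat region is straight. Apply this to small discs around regular points and to small sectors of angle less than $\pi$ at cone points. By (F1), the path is $[x,y]$. Hence every path $c$ from $x$ to $y$ satisfies
$$\ell_F([x,y])\le\ell_G([x,y])\le\ell_F(c)+\varepsilon\,\mathrm{length}(c).$$
Let $\varepsilon\to0$.

Now let $x$ lie on an axis of $\gamma$. A loop $c$ in the class of $\gamma$ lifts to a path from some $y$ to $\gamma y$. Concatenating $k$ translates of this lift, we get
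$$k\,\ell_F([x,\gamma x])=\ell_F([x,\gamma^kx])\le \ell_F([x,y])+k\,\ell_F(c)+\ell_F([y,x]).$$
Divide by $k$ and let $k\to\infty$. ∎

For a finite $\zeta$-invariant Borel measure $\nu$ on $S^1$, put
$$F_\nu(v)=\int_{S^1}|\det(u,v)|\,d\nu(u).$$

**Lemma 2** (Cauchy's formula). *If $F$ is a compatible norm and $\nu=\nu_F$, then $F_\nu(v)=\frac12(F(v)+F(-v))$.*

*Proof.* Let $p(s)$ parametrize $\partial K$ by arc length, with outer unit normal $N(s)$ defined almost everywhere. In one circuit of this convex curve, $\langle p(s),v\rangle$ rises monotonically from its minimum $-F(-v)$ to its maximum $F(v)$, and then falls monotonically back. Therefore
$$4F_\nu(v)=\int|\det(N(s),v)|\,ds=\int|\langle p'(s),v\rangle|\,ds=2\big(F(v)+F(-v)\big).\qquad ∎$$

A *line* is an oriented complete geodesic of $X$ that contains no cone point. Let $\mathcal L$ be the space of lines. "Crosses" will mean "meets transversally". By uniqueness of geodesics, a line that crosses a geodesic meets it only once.

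**Lemma 3** (Crofton's formula). *For every finite $\zeta$-invariant measure $\nu$ on $S^1$ there is a $\Gamma$-invariant Borel measure $\lambda_\nu$ on $\mathcal L$ such that the lines meeting any given ball have finite measure, and*
$$\lambda_\nu\{\text{lines crossing }J\}=\ell_{F_\nu}(J)$$
*for every geodesic segment $J$, with or without its endpoints.*

*Proof.* **A flow-invariant measure.** Write unit tangent vectors at regular points in charts as $(x,u)\in\mathbb R^2\times S^1$. Since $\nu$ is $\zeta$-invariant, the measure $m_\nu=\text{area}\otimes\nu$ is independent of the chart and is $\Gamma$-invariant.

Let $V$ be the set of unit velocity vectors of lines. It is Borel, since avoiding cone points during a compact time interval is an open condition. It also has full measure. To see this, fix a chart and a direction $u$. If $(x,u)\notin V$, then $x$ lies on a straight trajectory leaving a cone point in one of the directions $\pm\zeta^ku$. There are countably many such trajectories, so they cover zero area. Now integrate over $u$.

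The geodesic flow is defined on $V$ for all time. In a chart continued along a trajectory it is $(x,u)\mapsto(x+tu,u)$, so it preserves $m_\nu$.

**Dividing by time.** Fix $o\in X$. Parametrize each line $l$ by arc length so that $l(0)$ is its point nearest to $o$. This point is unique, so it varies continuously with $l$. The map $(l,t)\mapsto l'(t)$ thus identifies $\mathcal L\times\mathbb R$ with $V$, and the flow becomes translation in $t$. Define
$$\lambda_\nu(B)=m_\nu\big(B\times[0,1)\big).\tag{1}$$
The lines meeting the ball of radius $R$ about $o$ have finite measure, at most $\nu(S^1)$ times the area of the ball of radius $R+1$.

For a Borel set $B$ of such lines, $I\mapsto m_\nu(B\times I)$ is a locally finite translation-invariant measure on $\mathbb R$. It is therefore $\lambda_\nu(B)$ times Lebesgue measure. So $m_\nu=\lambda_\nu\otimes dt$, and every Borel set $E$ of unit vectors satisfies
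$$m_\nu(E)=\int_{\mathcal L}(\text{time that }l'\text{ spends in }E)\,d\lambda_\nu(l).\tag{2}$$
For $g\in\Gamma$, take $E=g(B\times[0,1))$. The lines of $gB$ spend time $1$ in $E$, and all others spend time $0$. Hence $\lambda_\nu(gB)=m_\nu(E)=\lambda_\nu(B)$.

**Counting crossings.** First let $J$ be compact and free of cone points. Work in a chart around $J$, and let $e$ be its unit direction. Let $S\subset J\times S^1$ be a Borel set of vectors transverse to $J$. For small $\delta>0$, put
$$E=\{(x+tu,u):(x,u)\in S,\ 0<t<\delta\}.$$
For fixed $u$, the map $(x,t)\mapsto x+tu$ has Jacobian $|\det(u,e)|$. A line spends time $\delta$ in $E$ if it has a velocity vector in $S$, and time $0$ otherwise. Dividing (2) by $\delta$ gives
$$\lambda_\nu\{\text{lines with a velocity vector in }S\}=\int_S|\det(u,e)|\,dx\,d\nu(u),\tag{3}$$
where $dx$ is arc length on $J$. When $S$ consists of all transverse vectors, the right side is $\ell_{F_\nu}(J)$.

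In general, $J$ minus its cone points is a finite disjoint union of intervals, each an increasing union of compact segments. Lines avoid cone points and cross $J$ at most once. The formula follows by additivity and monotone convergence. ∎

## 4. Proof of the Theorem

Part (a) is Lemma 1.

**The current.** Let $\partial l$ be the unordered pair of endpoints of a line $l$, and put $L_\nu=\partial_*\lambda_\nu$. This measure is $\Gamma$-invariant. It is locally finite by (F2) and Lemma 3, so it is a geodesic current. We claim that, for $x$ on an axis $A$ of $\gamma$,
$$i(L_\nu,\gamma)=\ell_{F_\nu}([x,\gamma x]).\tag{4}$$

First, *$\partial l$ is linked with the endpoints of $A$ if and only if $l$ crosses $A$.* Suppose they are linked. Then $l$ meets $A$, because $A$ with its endpoints separates the closed disc. Geodesics branch only at cone points, so a tangency would force $l$ and $A$ to coincide. Hence $l$ crosses $A$.

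Conversely, suppose $l$ crosses $A$. Its two rays from the crossing point lie on opposite sides of $A$. The convex function $d(l(t),A)$ has exactly one zero, so it tends to infinity in both directions. Thus neither ray ends at an endpoint of $A$, and the pairs are linked.

Now take $D$ as in (F3), and let $C$ be the set of lines crossing $[x,\gamma x)$. Both $\partial^{-1}D$ and $C$ are Borel fundamental domains for the free action of $\langle\gamma\rangle$ on the lines crossing $A$. By invariance,
$$\lambda_\nu(\partial^{-1}D)=\sum_{k\in\mathbb Z}\lambda_\nu(\partial^{-1}D\cap\gamma^kC)=\sum_{k\in\mathbb Z}\lambda_\nu(\gamma^{-k}\partial^{-1}D\cap C)=\lambda_\nu(C).$$
The left side is $i(L_\nu,\gamma)$ by (F3). The right side is $\ell_{F_\nu}([x,\gamma x])$ by Lemma 3. This proves (4). We did not need $\partial$ to be injective, so flat cylinders require no separate treatment.

**Part (b).** Let $\omega_\theta=\sum_{k=0}^{n-1}\delta_{\zeta^k\theta}$, so that $F_{\omega_\theta}=F_\theta$. Define $L_\theta=L_{\omega_\theta}$, and define $\mu_\theta$ in the same way using ordered endpoints. Then (4) and Lemma 1 give (b).

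These are the multi-foliation currents of [PS]. Indeed, $\lambda_{\omega_\theta}$ is carried by the lines with directions $\zeta^k\theta$. By (3), the lines that cross an orthogonal segment in one such direction, at the points of a Borel set, have mass equal to the length of that set. This is the rule that defines $\mu_\theta$ in [PS, §4.3]. The singular leaves also counted there cross the segment in a countable set and contribute nothing.

**Part (c).** Let $\nu=\nu_F$. By $\zeta$-invariance, $\nu=\frac1n\int\omega_\theta\,d\nu(\theta)$. Fubini's theorem gives $m_\nu=\frac1n\int m_{\omega_\theta}\,d\nu(\theta)$. The set $B\times[0,1)$ in (1) does not depend on $\nu$, so
$$L_\nu=\frac1n\int L_\theta\,d\nu(\theta)=L_F.$$
In particular, $L_F$ is a current. By (4), Lemma 2 and Lemma 1,
$$i(L_F,\gamma)=\tfrac12\big(\ell_F([x,\gamma x])+\ell_F([\gamma x,x])\big)=\tfrac12\big(\ell_F[\gamma]+\ell_F[\gamma^{-1}]\big).$$
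If $F$ is symmetric, this equals $\ell_F[\gamma]$. Uniqueness is Otal's theorem. ∎

## 5. Two complements

Neither result below is needed for the Theorem.

### Symmetry is necessary

**Proposition 4.** *A compatible norm that has a Liouville current is symmetric.*

*Proof.* Since $i(L,\gamma)=i(L,\gamma^{-1})$, we have $\ell_F[\gamma]=\ell_F[\gamma^{-1}]$ for all $\gamma$.

The kernel of the rotational holonomy defines a finite branched cover of $\Sigma$ that is a translation surface. Masur [Ma] proved that on a closed translation surface the directions of closed geodesics avoiding the cone points are dense in $S^1$. Such a geodesic, of direction $u$ and length $t$, projects to a closed geodesic $\gamma$ of $\Sigma$. Part (a) gives $\ell_F[\gamma]=tF(u)$ and $\ell_F[\gamma^{-1}]=tF(-u)$. So $F(u)=F(-u)$ for a dense set of $u$, and hence for all $u$. ∎

### Crossings in the support

Ordered pairs $(x_1,y_1),\dots,(x_r,y_r)$ form a *positive $r$-crossing* if $x_1,\dots,x_r,y_1,\dots,y_r$ are distinct and in counterclockwise order. A *$\theta$-line* is a line whose direction in charts is one of the $\zeta^k\theta$.

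**Proposition 5.** *Let $q=\lceil n/2\rceil$. The support of $\mu_\theta$ is the closure of the set of ordered endpoint pairs of $\theta$-lines. Every pair in the support belongs to a positive $q$-crossing in the support. The support contains no positive $(q+1)$-crossing.*

For even $n$, the last two assertions are [PS, Theorem 1.3]. That theorem is stated with $\lfloor n/2\rfloor$, which must be replaced by $\lceil n/2\rceil$ for odd $n$. For example, when $n=3$, two crossing leaves already form a positive 2-crossing.

*Proof.* The measure $\lambda_{\omega_\theta}$ is carried by the $\theta$-lines. By (3), it gives positive mass to every neighbourhood of a $\theta$-line. The first assertion follows from the continuity of the endpoint map.

By (F2) and Arzelà–Ascoli, any pair in the support is the endpoint pair of a geodesic $g_0$ that is a limit of $\theta$-lines. Choose a regular point $p\in g_0$, and let $u$ be the direction of $g_0$ there. For $0<j<q$, almost every point near $p$ lies on a $\theta$-line of direction $\zeta^ju$. So some limit $g_j$ of $\theta$-lines passes through $p$ in that direction.

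Since $2\pi(q-1)/n<\pi$, the directions
$$-u,\dots,-\zeta^{q-1}u,\ u,\dots,\zeta^{q-1}u$$
are distinct and in counterclockwise order. Rays from $p$ with distinct directions meet only at $p$ and diverge. Their endpoints are therefore distinct and in the same cyclic order. Thus $g_0,\dots,g_{q-1}$ give a positive $q$-crossing in the support.

Finally, suppose the support contains a positive $r$-crossing with $r\ge2$. This condition is open, so some $\theta$-lines $l_1,\dots,l_r$ also form one. For $a<b$, the line $l_b$ crosses $l_a$ from right to left at a regular point $p_{ab}$. The angle $\alpha_{ab}\in(0,\pi)$ between their forward directions is a multiple of $2\pi/n$. We claim that
$$\alpha_{ac}\ge\alpha_{ab}+\alpha_{bc}\qquad(a<b<c).$$

If the three lines are concurrent, equality holds. Otherwise, after reversing all three if necessary, we may assume that $p_{ab}$ precedes $p_{ac}$ on $l_a$. Then $p_{ab}$ lies to the left of $l_c$, and $p_{ac}$ lies to the right of $l_b$. So $p_{bc}$ follows $p_{ab}$ on $l_b$, and it follows $p_{ac}$ on $l_c$. The triangle with these three vertices therefore has angles $\alpha_{ab}$, $\alpha_{bc}$ and $\pi-\alpha_{ac}$. In a CAT(0) space their sum is at most $\pi$, which proves the claim.

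By induction, $\pi>\alpha_{1r}\ge2\pi(r-1)/n$. Hence $r\le q$. ∎
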